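\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\H}{\mathcal H^1}
\newcommand{\St}{\mathcal S}
\newcommand{\dg}{^\circ}

\title{Binary trees with bounded edge ratios as solutions of the Steiner problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherkashin and Teplitskaya asked whether an infinite planar binary tree with angles $120\dg$ and uniformly bounded ratios of consecutive edges is the unique shortest connection of its root and leaves. We give a sufficient condition with an optimal constant, assuming neither symmetry nor self-similarity. We also show that an upper bound on the ratios is never enough by itself. Minimality of all trees with ratios in $[\mu,\lambda]$ requires $\mu$ to reach a threshold of order $\lambda^2$. We bound this threshold from both sides with optimal constants, and find it exactly for $\lambda\le 1/100$.
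\end{abstract}

\section{Introduction}

Let $A\subset\mathbb R^2$ be a compact set of \textit{terminals}. A \textit{Steiner tree} for $A$ is a set $\St$ of least length $\H$ among those for which $\St\cup A$ is connected. Such a set exists, and $\St\cup A$ is compact when the length is finite~\cite{PS13}. Our terminal sets have zero length, so we identify $\St$ with $\St\cup A$. This is a continuum of finite length, hence it is arcwise connected~\cite{Fal}.

We also use the classical description for finite $A$~\cite{GP}. In that case a Steiner tree is a finite tree with straight edges. At each non-terminal vertex (a \textit{Steiner point}) three edges meet at $120\dg$. Cutting the tree at the terminals gives its \textit{full components}, and within one component the directions of the edges differ by multiples of $60\dg$.

\subsection{Binary Steiner trees}

Identify the plane with $\mathbb C$. We write $[\theta]$ for the unit vector with argument $\theta$, put $\omega=[60\dg]$, and denote the scalar product by a dot. A \textit{binary tree} $\Sigma$ has vertices $y_0,y_1,\dots$ and edges $y_0y_1$, $y_ky_{2k}$, $y_ky_{2k+1}$ for $k\ge1$. The edge ending at $y_k$ has length $\ell_k>0$ and direction $u_k$, where $u_{2k}=\omega u_k$ and $u_{2k+1}=\bar\omega u_k$. The numbers $\ell_{2k}/\ell_k$ and $\ell_{2k+1}/\ell_k$ are the \textit{ratios} of $\Sigma$. Its terminals are $y_0$ and the \textit{leaves}, that is, the limits of the infinite branches. If all ratios at level $i$ equal $\lambda_i$, the tree is denoted by $\Sigma(\Lambda)$, where $\Lambda=\{\lambda_i\}$. The following was known.

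\begin{theorem}\label{old}
The tree $\Sigma(\Lambda)$ is a Steiner tree for its terminals in each of these cases:
\begin{itemize}
\item[(i)] $\lambda_i<1/5000$ and $\sum\lambda_i<\pi/5040$ (Paolini--Stepanov--Teplitskaya~\cite{PST});
\item[(ii)] $\lambda_i=\lambda<1/300$ (Cherkashin--Teplitskaya~\cite{CT});
\item[(iii)] $\lambda_i=\lambda<1/25$ (Paolini--Stepanov~\cite{PS23}).
\end{itemize}
The papers~\cite{PST,PS23} also prove uniqueness.
\end{theorem}

It is asked in~\cite{CT} whether uniform bounds on the ratios already imply minimality and uniqueness. To state the answer, put
\[
M=\frac1{1-2\lambda},\qquad g=\sqrt3\Big(1-\frac{\lambda^2}{1-\lambda}\Big),\qquad \gamma=(2-g)M,\qquad h=\frac{\frac12+\lambda+\lambda^2(g-1)}{1-2\lambda^3}.
\]
The function $\gamma+\lambda h$ increases on $(0,2/15]$. Let $\lambda_*=0.133208\ldots$ be the point of this interval where it equals $1/2$. For $k\ge2$ let $y_{k'}$ be the sibling of $y_k$, and let $\beta_k=\min\{\ell_k/\ell_{k'},\ell_{k'}/\ell_k\}$.

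\begin{theorem}\label{main}
Let $\nu\le\lambda_*$, and let a binary tree $\Sigma$ satisfy
\[
\max\{\ell_{2k},\ell_{2k+1}\}\le\nu\beta_k\ell_k\qquad\text{for all }k\ge2.
\]
Then $\Sigma$ is a Steiner tree for its terminals. If $\nu<\lambda_*$, it is the only one. The first claim fails for every $\nu>\lambda_*$, and the second fails for $\nu=\lambda_*$.
\end{theorem}

All $\beta_k$ equal $1$ for $\Sigma(\Lambda)$, so we get a statement containing every part of Theorem~\ref{old}.

\begin{cor}
For an arbitrary sequence with $\sup\lambda_i\le\lambda_*$, the tree $\Sigma(\Lambda)$ is a Steiner tree. It is unique if $\sup\lambda_i<\lambda_*$.
\end{cor}

Now let every edge have its own ratio. For $0<\lambda\le\lambda_*$, let $\mu_*(\lambda)$ be the infimum of those $\mu\in(0,\lambda]$ for which every binary tree with ratios in $[\mu,\lambda]$ is a Steiner tree. Put
\[
a=\frac{1-\lambda-2\lambda^2}{2(1-2\lambda^3)},\qquad b=\frac{\sqrt3}2(1+\lambda),\qquad W=\lambda(\gamma+2h),\qquad \psi(x,y)=\sqrt{x^2+y^2}-x,
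\]
\[
\Gamma(\rho,\sigma)=(\rho+\lambda\sigma)W-\psi\big(1+a\rho+a\lambda\sigma,\ b(\rho-\lambda\sigma)\big)-\lambda\,\psi(M+a\sigma,\ b\sigma).
\]

\begin{theorem}\label{thr}
\begin{itemize}
\item[(i)] For all $0<\lambda\le\lambda_*$ one has
\[
\Big(8-\frac8{\sqrt3}\Big)\lambda^2<\mu_*(\lambda)\le\frac{\lambda^2}{\lambda_*}.
\]
Both constants are optimal: $\mu_*(\lambda)/\lambda^2\to8-8/\sqrt3$ as $\lambda\to0$, and $\mu_*(\lambda_*)=\lambda_*$. If $\mu>\lambda^2/\lambda_*$, every tree with ratios in $[\mu,\lambda]$ is the unique Steiner tree for its terminals.
\item[(ii)] For $\lambda\le1/100$ one has $\mu_*(\lambda)=\lambda\rho_*$, where $\rho_*$ is the only positive root of $\max_{0\le\sigma\le1}\Gamma(\rho,\sigma)=0$. Minimality holds also for $\mu=\mu_*(\lambda)$, and uniqueness holds for all $\mu>\mu_*(\lambda)$.
\end{itemize}
\end{theorem}

We do not determine $\mu_*(\lambda)$ exactly for $1/100<\lambda<\lambda_*$. There the bounds in (i) differ by a factor less than $2.23$.

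The proof replaces the rest of the tree by a few unit forces acting on a subtree, and bounds inductively how much a competitor can save under these forces. The case of one axial force is the problem of connecting the leaves to a line, which is used in~\cite{CT,PS23}. Estimating length by forces goes back to Maxwell (see~\cite{GP}) and is close to the calibrations of~\cite{MM}. We also use the wedge argument of Gilbert and Pollak~\cite{GP} and Melzak's construction~\cite{Mel}. The main new ingredient is Lemma~\ref{core}, a bound which is additive in the forces and needs no symmetry.

\section{Proof of Theorem~\ref{main}}

The two sharpness claims are proved in Section~\ref{comp}. Fix $\lambda\le2/15$ and a tree whose ratios at all $y_k$, $k\ge2$, are at most $\lambda$. Put
\[
r=\frac1{1-\lambda},\qquad R=\Big(1+\frac2{\sqrt3}\Big)r,\qquad m=M-\frac g2,\qquad C(\theta)=1-\cos\theta.
\]
We shall need the inequalities
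\begin{equation}\label{num}
\lambda r<0.154,\qquad m<0.52<g/2,\qquad 2m-\gamma=2\lambda gM<0.7,\qquad m-\gamma\le\tfrac{\sqrt3}2\lambda .
\end{equation}
For the last one, $m-\gamma=M(g(\frac12+\lambda)-1)$ and $g\le\sqrt3(1-\lambda^2)$. This reduces it to the valid inequality $1+\lambda+\lambda^2-2\lambda^3\le2/\sqrt3$.

\subsection{Loads and gains}

A \textit{cluster} $K$ consists of a vertex $y_k$, $k\ge1$ (its \textit{root}), and all edges below it. Its \textit{axis} is $u_k$. A \textit{finite cluster} is a cluster cut off at some level. We write $L(K)$ for the sum of the lengths of the edges and $A(K)$ for the set of leaves. When one cluster is considered, we put its root at $0$ and make its axis $[0]$.

Let $c_1,c_2$ be the lengths of the two top edges. The \textit{size} of $K$ is $c=\max\{c_1,c_2\}$, and a single vertex has size $0$. The child clusters $K_1,K_2$ have roots $v_1=c_1\omega$, $v_2=c_2\bar\omega$ and leaf sets $A_1,A_2$. The size of $K_i$ is at most $\lambda c_i$. Hence $A_i$ lies within distance $\lambda rc_i$ of $v_i$, and $L(K)\le M(c_1+c_2)$.

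A \textit{network} $N$ for a finite cluster is a finite abstract tree with degrees at most $3$, mapped to the plane so that its leaves correspond bijectively to the leaves of $K$. Edges are mapped to rectifiable curves, possibly constant ones, and $|N|$ is their total length. Let $N_i$ be the subtree spanned by $A_i$. If $N_1$ and $N_2$ are disjoint, the path joining them is the \textit{bridge}. Otherwise they share an edge, by the degree bound. Then each side of this edge contains a path from $A_1$ to $A_2$.

A \textit{load} is a finite family of unit vectors $p_j=[\theta_j]$, called \textit{forces}. Angles are always measured from the axis of the cluster in question. If $p_j$ is applied at a point $x_j$ of $N$, the \textit{gain} is
\[
L(K)-|N|+\sum_jp_j\cdot x_j .
\]
Let $G_K(\theta_1,\dots,\theta_k)$ be its supremum over all $N$ and $x_j$. Unless $K$ is a single vertex, we insert constant edges so that the $x_j$ are distinct vertices of degree $2$.

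To estimate a gain we \textit{move} vectors along paths of $N$. We may first split a force into two summands, or create a pair $w,-w$ at a point. The \textit{tension} of an edge is the signed sum of the vectors moved through it. If all tensions have norm at most $1$, summation over the edges gives
\[
\sum p\cdot(\text{initial point})\le\sum p\cdot(\text{final point})+(\text{total length of the edges used}).
\]
In particular, suppose that moves along the bridge produce loads $\Theta_1,\Theta_2$ on $N_1,N_2$. Then the gain is at most
\begin{equation}\label{rec}
\sum_{i=1,2}\Big(c_i\Big(1+\sum_{\theta\in\Theta_i}\cos\theta\Big)+G_{K_i}(\Theta_i)\Big).
\end{equation}

A load is \textit{spread} if the angles between its forces are at least $120\dg$. Then every subfamily has sum of norm at most $1$, so forces can be moved off superfluous pendant edges. Thus for a spread load $G_K$ bounds the gain of every finite connected graph containing $A(K)$.

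A force $[\theta]$ is \textit{upper} if $30\dg\le\theta\le150\dg$, \textit{lower} if $-150\dg\le\theta\le-30\dg$, and \textit{steep} in either case. Put $e=[-90\dg]$. Then $|e+p|\le1$ for upper $p$, and $|e-q|\le1$ for lower $q$. We use loads of three types:
\begin{itemize}
\item[(a)] nonempty spread loads of steep forces;
\item[(b)] pairs $(\theta_1,-\theta_2)$ with $90\dg\le\theta_1,\theta_2\le150\dg$;
\item[(c)] pairs $(\delta,150\dg)$ and $(\delta,-150\dg)$ with $|\delta|<30\dg$; these are spread.
\end{itemize}

\begin{lemma}\label{path}
Let a path carry some of the forces of a load of type (a) or (b). With all tensions of norm at most $1$, one can move each of these forces to an end of the path, and simultaneously send $e$ to the first end and $-e$ to the second. Upper forces go to the first end and lower ones to the second, except possibly when the load is a pair lying entirely on the path.
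\end{lemma}

\begin{proof}
Try the stated assignment. For at most one force the tensions are among $e$, $e+p$, $e-q$. A load with two upper or two lower forces is contained in $\{90\dg,-30\dg,-150\dg\}$ or in its mirror image. Then every tension is, up to sign, the sum of a subfamily of this triple.

There remains a pair of an upper $p$ and a lower $q$, both on the path. If $p$ is nearer to the first end, the tensions are $e+p$, $e$, $e-q$. Otherwise we can use the stated assignment, or send both forces to the first end, or send both to the second. The only new tension is $e+(p-q)$, $e+(p+q)$ or $e-(p+q)$, respectively. Put $s=p+q$ and $t=p-q$. Then $s\perp t$, $|s|^2+|t|^2=4$ and $e\cdot t<0$. If all three options fail, then $|s|^2>2|e\cdot s|$ and $|t|^2>2|e\cdot t|$. This gives $|s|^2+|t|^2>4|e|^2=4$, a contradiction.
\end{proof}

\subsection{The additive bound}

Put
\[
T(\delta)=\frac{g-(1-\lambda-2\lambda^2)\cos\delta}{1-2\lambda^3}.
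\]
Define an even positive function $H$ on $[-150\dg,150\dg]$, together with $f(\theta)=\cos\theta+\lambda H(\theta)$, by
\[
H(\theta)=\begin{cases}\max\{T(\theta),\ \cos(60\dg-\theta)+\lambda R\},&0\le\theta<30\dg,\\ \sqrt3\,r/2,&\theta=30\dg,\\ f(\theta-60\dg),&30\dg<\theta\le150\dg.\end{cases}
\]
The last formula also holds at $30\dg$, and $f(150\dg)=-g/2$. For $|\delta|<30\dg$ we obtain
\begin{gather}
H(120\dg+\delta)=\cos(60\dg+\delta)+\lambda\cos\delta+\lambda^2H(\delta),\label{H120}\\
g+f(120\dg+\delta)+f(120\dg-\delta)=(1-2\lambda^3)T(\delta)+2\lambda^3H(\delta)\le H(\delta).\label{front}
\end{gather}
Since $T(0)\ge\sqrt3-1+\lambda>\frac12+\lambda R$, we have $H(0)=T(0)$ and $H(120\dg)=h$. Also
\begin{equation}\label{Hlow}
H\ge\tfrac{\sqrt3}2\ \text{ on }[30\dg,90\dg],\qquad H(\theta)\ge\cos(\theta-60\dg)+\tfrac{\sqrt3}2\lambda\ \text{ on }[90\dg,150\dg].
\end{equation}

Call side $1$ \textit{wrong} for lower forces, and side $2$ wrong for upper forces. For a leaf $\alpha\in A_i$ of a finite cluster and $|\theta|\le150\dg$ we have
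\begin{equation}\label{supp}
[\theta]\cdot\alpha\le c_iH(\theta),\qquad\text{and}\qquad[\theta]\cdot\alpha\le c_i(H(\theta)-0.7)\ \text{ if side $i$ is wrong for }[\theta].
\end{equation}
Indeed, for $|\theta|<30\dg$ use $|\alpha-v_i|\le\lambda rc_i$. On the wrong side the same estimate gives the coefficient $\cos(|\theta|+60\dg)+\lambda r\le H(\theta)-\frac{\sqrt3}2+\lambda r$. On the other side induction on the depth gives $f(|\theta|-60\dg)=H(\theta)$. Applying~\eqref{supp} to the children, we also get $e\cdot\alpha\le-c_1g/2$ on $A_1$ and $-e\cdot\alpha\le-c_2g/2$ on $A_2$.

\begin{lemma}\label{core}
For a finite cluster $K$ of size $c$ and a load of type (a), (b) or (c),
\[
G_K(\theta_1,\dots,\theta_k)\le c\Big(\gamma+\sum_jH(\theta_j)\Big).
\]
\end{lemma}

\begin{proof}
We use induction on the depth; for a single vertex the gain is $0$. Let $c=1$ and write $\mathbf H=\sum H(\theta_j)$. We begin with types (a) and (b).

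\smallskip\textit{Case 1: $N_1$ meets $N_2$.} Take two disjoint paths from $A_1$ to $A_2$, one on each side of a common edge. For type (a), move each force to the path on its side. For type (b), take a leaf-to-leaf path through both loaded points. Move the two forces apart along it until each reaches a leaf or one of the two chosen paths. Now apply Lemma~\ref{path} to both paths. By~\eqref{supp} the gain is at most $(c_1+c_2)(m-g/2)+\mathbf H\le\mathbf H$.

\smallskip Before the next case we record an estimate. Suppose that all forces are moved to leaves, that $e$ and $-e$ are sent to $A_1$ and $A_2$, and that some force $[\theta]$ lands on its wrong side, say in $A_1$. Let $\mathbf H_i$ be the part of $\mathbf H$ coming from the forces which land in $A_i$. By~\eqref{supp} the gain is at most
\begin{equation}\label{wrong}
c_1(m+\mathbf H_1-0.7)+c_2(m+\mathbf H_2)\le\gamma+\mathbf H .
\end{equation}
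It suffices to check this inequality for $c_1,c_2\in\{0,1\}$. There it follows from~\eqref{num}, because $\mathbf H_1\ge H(\theta)\ge\frac{\sqrt3}2\lambda$.

\smallskip\textit{Case 2: $N_1,N_2$ are disjoint, and some force is applied on the wrong $N_i$.} By reflection, assume that a lower force $q$ is applied at $x\in N_1$. Cutting at $x$ gives a part $N'$ whose leaves other than $x$ lie in $A_1$, and a part $N''$ containing a path $\pi$ from $A_1$ to $A_2$. Move $q$ and the forces on $N'$ to one leaf in $N'\cap A_1$. Move the other forces to $\pi$ and apply Lemma~\ref{path}. The tensions have norm at most $1$, so~\eqref{wrong} applies, unless the load is not spread and lies entirely on $N'$.

In this exceptional situation the load is $p=[\theta_1]$, $q=[-\theta_2]$, and $\varphi=\frac12(\theta_1+\theta_2)-120\dg\in(0,30\dg]$. Split $p=[\theta_1+60\dg]+[\theta_1-60\dg]$. Move the first summand away from $x$ to a leaf of $N'$, and move the second to $x$. There it combines with $q$ into
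\[
w=2\sin\varphi\,\big[150\dg+\tfrac12(\theta_1-\theta_2)\big].
\]
We have $|w|\le1$. Since $\varphi\le30\dg+\frac12(\theta_2-\theta_1)\le60\dg$, we also have $|w|^2\le2\operatorname{Im}w$, that is, $|e+w|\le1$. Move $w$ to $\pi$, and send $e+w$ to $A_1$ and $-e$ to $A_2$. Now $A_1$ receives two vectors of norm at most $1$ with sum $p+q+e$. So the gain is at most
\[
c_1\Big(M+\cos(\theta_1-60\dg)+\cos(\theta_2+60\dg)-\tfrac{\sqrt3}2+2\lambda r\Big)+c_2m .
\]
By~\eqref{Hlow} the coefficient of $c_1$ is at most $m+\mathbf H-\frac{\sqrt3}2+2\lambda r-\sqrt3\lambda\le m+\mathbf H-0.7$. Thus~\eqref{wrong} applies again.

\smallskip\textit{Case 3: $N_1,N_2$ are disjoint, and no force is on the wrong $N_i$.} Apply Lemma~\ref{path} to the bridge. If some force goes to the wrong end, then the whole load lies on the bridge. We continue the moves from its two ends to two leaves and use~\eqref{wrong}.

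Otherwise $K_1$ receives $e$ and the upper forces, and $K_2$ receives $-e$ and the lower ones. These loads $\Theta_1,\Theta_2$ are of type (a) or (c). By~\eqref{rec} and induction the gain is at most $c_1X_1+c_2X_2$, where
\begin{equation}\label{X}
X_i=1+\lambda\gamma+\sum_{\theta\in\Theta_i}f(\theta).
\end{equation}
Here $X_i\ge0$, since $\Theta_i$ is spread. So the gain is at most $X_1+X_2=2+2\lambda\gamma-g+\mathbf H=\gamma+\mathbf H$.

\smallskip\textit{Type (c).} By reflection, let the forces be $s=[\delta]$ and $n=[-150\dg]$, applied at $x$ and $y$. First, the supremum of the gain is attained. Indeed, straightening the edges and suppressing unloaded vertices of degree $2$ leaves finitely many combinatorial types. The points $x,y$ lie on a leaf-to-leaf path, so the gain is at most a constant minus $|x|+|x-y|+|y|-s\cdot x-n\cdot y$. This homogeneous expression is positive for $(x,y)\ne(0,0)$. Hence maximizing sequences are bounded.

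Add to a maximizer long segments $xx'$ and $yy'$ in the directions $s$ and $n$, and apply the forces at $x',y'$. The gain does not decrease. So the resulting set $\St$ is a Steiner tree for $A(K)\cup\{x',y'\}$. Let $z,z'$ be the neighbours of the leaves $x',y'$ in $\St$. Deleting the edge $zx'$ and applying $s$ at $z$ preserves the gain, and the same holds for $n$ and $z'$. The angle between $s$ and $n$ is not a multiple of $60\dg$, so $x'$ and $y'$ lie in different full components.

We use the following form of the wedge argument. Suppose that two branches of a full component at a Steiner point $\zeta$ end only in $A_i$. Then
\begin{equation}\label{wedge}
|\zeta-v_i|\le\tfrac2{\sqrt3}\lambda rc_i .
\end{equation}
To see this, rotate so that the branches leave $\zeta$ in the directions $\pm60\dg$. Follow the first using the directions $60\dg,120\dg$ alternately, and the second using $-60\dg,-120\dg$. We reach two points of $A_i$ seen from $\zeta$ at an angle of at least $120\dg$, which gives~\eqref{wedge}.

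If $s\cdot z\le H(\delta)$, we omit $s$ and apply the bound already proved for the load $n$. By~\eqref{supp} this covers $z\in A(K)$. So let $z$ be a Steiner point. Its two branches other than $zx'$ both meet $A(K)$, and there are three possibilities.

\textit{The leaves of $K$ in one branch form a proper subset of some $A_i$.} The first edge $z\zeta$ of this branch separates two points of $A_i$. By minimality $|z-\zeta|\le2\lambda rc_i$. The point $\zeta$ belongs to $A_i$ or is a Steiner point as above, so it satisfies~\eqref{wedge}. Since $s\cdot(z-\zeta)=\frac12|z-\zeta|$, we get $s\cdot z\le\cos(60\dg-|\delta|)+\lambda R\le H(\delta)$, and we are done.

\textit{Both branches meet both $A_1$ and $A_2$.} In the branch without $y'$, move $s$ to a path from $A_1$ to $A_2$. Send its summands $[\delta-60\dg]$ and $[\delta+60\dg]$ to $A_1$ and $A_2$, respectively. In the other branch move $n$ to such a path and use Lemma~\ref{path}. The gain is at most
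\[
c_1\big(m+\lambda r+\cos(120\dg-\delta)\big)+c_2\big(m+\lambda r+\cos(120\dg+\delta)\big)+H(150\dg)\le0.86+H(150\dg),
\]
because one cosine is at most $-\frac12$ and the other is negative. This suffices, since $\gamma+H(\delta)\ge(2-g)+(g-1)=1$.

\textit{One branch contains $A_1$ and the other contains $A_2$.} Split $s$ at $z$, giving $[\delta-60\dg]$ to the first branch and $[\delta+60\dg]$ to the second. If $y'$ is in the second branch, the loads on the children are $(\delta-120\dg)$ and $(\delta+120\dg,-90\dg)$. Both are of type (a). As in~\eqref{X}, the gain is at most
\[
2+2\lambda\gamma+f(120\dg-\delta)+f(120\dg+\delta)+f(90\dg)\le\gamma+H(\delta)+H(150\dg),
\]
where we used~\eqref{front}. If $y'$ is in the first branch, then $z'$ satisfies~\eqref{wedge} with $i=1$, and so $n\cdot z'<0$. We omit $n$ and obtain the same estimate without the term $f(90\dg)$.
\end{proof}

\subsection{The axial force}

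Call a network with one force \textit{split} if $N_1,N_2$ are disjoint and the force is applied at an inner vertex of the bridge.

\begin{lemma}\label{alt}
Let a network for a finite cluster of positive size carry the force $[180\dg-\delta]$, where $|\delta|<30\dg$. Up to a reflection, which changes the sign of $\delta$, one of the following holds.
\begin{itemize}
\item[(i)] The gain is at most $-(c_1+c_2)/6$.
\item[(ii)] The network is split, and the gain is at most $\sum_i\big(c_iC(\delta)+G_{K_i}(180\dg-\delta)\big)$.
\item[(iii)] For every $\varepsilon\in[0,30\dg]$ the gain is at most
\begin{multline}\label{thru}
c_1\big(1+\cos(120\dg-\delta)+\cos(120\dg+\varepsilon)\big)+G_{K_1}(120\dg-\delta,-120\dg-\varepsilon)\\+c_2C(\varepsilon)+G_{K_2}(180\dg-\varepsilon).
\end{multline}
\end{itemize}
\end{lemma}

\begin{proof}
The force equals $[240\dg-\delta]+[120\dg-\delta]$. Suppose that $N_1$ meets $N_2$. Send these summands to $A_1,A_2$ along one of two disjoint paths, and send $e,-e$ along the other. The gain is at most $(c_1+c_2)(m+\lambda r-\cos\delta)$, which gives (i). If the network is split, send the summands to the ends of the bridge. Otherwise we may assume that the force is on $N_1$. Then send $w=[-60\dg-\varepsilon]$ and $-w$ along the bridge to $N_1$ and $N_2$. In the last two cases apply~\eqref{rec}.
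\end{proof}

\begin{lemma}\label{limit}
Suppose that $G_K(180\dg)\le0$ for all finite clusters of $\Sigma$. Then $\Sigma$ is a Steiner tree. It is unique if, in addition, for each $k\ge1$ there is $\eta_k>0$ with the following property: for all finite clusters of positive size rooted at $y_k$, every non-split network with the force $[180\dg]$ has gain at most $-\eta_k$.
\end{lemma}

\begin{proof}
Let $L_k$ be the length of the infinite cluster at $y_k$. The sum of $L_k$ over level $n$ tends to $0$. Let $\St$ be a Steiner tree, so that $\H(\St)\le\sum\ell_k$. Choose a leaf below each vertex of level $n$. Connect these leaves and $y_0$ by a finite tree of arcs in $\St$, and join each chosen leaf to its vertex by a segment.

After inserting constant edges we get a path $\pi_1$ from $z_0=y_0$ to a point $z_1$ of a network $N^1$ for the finite cluster $K$ at $y_1$. Their total length is at most $\H(\St)+o(1)$ as $n\to\infty$. Let $g_1\le0$ be the gain of $N^1$ with the force $-u_1$ at $z_1$. Then
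\[
|\pi_1|+|N^1|-\ell_1-L(K)=\big(|\pi_1|-u_1\cdot(z_1-z_0)\big)-g_1\ge0.
\]
Letting $n\to\infty$ proves minimality. It also shows that both nonnegative terms on the right tend to $0$.

Suppose that a network $N^k$ at $y_k$, with the force $-u_k$ at $z_k$, has gain $g_k\to0$. By the additional hypothesis it is split for large $n$. So it consists of paths $\pi_j$ from $z_k$ to points $z_j$ of networks $N^j$, where $j=2k,2k+1$. Since $u_k=u_{2k}+u_{2k+1}$,
\[
-g_k=\sum_{j=2k,2k+1}\Big(\big(|\pi_j|-u_j\cdot(z_j-z_k)\big)-g_j\Big).
\]
Again all terms tend to $0$, and we continue inductively.

There are two edge-disjoint paths in $N^k$ from $z_k$ to leaves. Hence
\[
2|z_k-y_k|-2L_k\le|N^k|\le L_k+|z_k-y_k|+o(1).
\]
Along a diagonal subsequence all $z_k$ converge, and we keep the notation for the limits. Then $|z_k-y_k|\le3L_k$. For every edge $y_ky_j$ the segment $z_kz_j$ lies in $\St$ and is parallel to $u_j$. Therefore the numbers $t_k=(iu_k)\cdot(z_k-y_k)$ satisfy $t_k=t_{2k}+t_{2k+1}$. Iterating this and using $|t_j|\le3L_j$ gives $t_k=0$ for all $k$. Finally, $t_{2k}=t_{2k+1}=0$ implies $z_k=y_k$. So $\St\supset\Sigma$, and equality of lengths gives $\St=\Sigma$.
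\end{proof}

We can now prove minimality and uniqueness in Theorem~\ref{main}. Take $\lambda=\lambda_*$. Then $\gamma=0.4135\ldots$, $h=0.6486\ldots$ and $W<0.228$. Put $\Phi(\delta)=0.99|\sin\delta|+0.42\,C(\delta)$. We show by induction on the depth that
\begin{equation}\label{Phi}
G_K(180\dg-\delta)\le c\,\Phi(\delta)\qquad\text{for }|\delta|<30\dg .
\end{equation}
Alternative (i) of Lemma~\ref{alt} is immediate. In alternative (ii) the gain is at most $2c(C(\delta)+\lambda\Phi(\delta))\le c\,\Phi(\delta)$, because $C(\delta)\le0.27|\sin\delta|$.

Consider alternative (iii), and put $\beta=\min\{c_1/c_2,c_2/c_1\}$. The size of $K_i$ is at most $\nu\beta c_i$. In~\eqref{thru} we estimate $G_{K_1}$ by Lemma~\ref{core}. We estimate $G_{K_2}$ by Lemma~\ref{core} if $\varepsilon=30\dg$, and by~\eqref{Phi} otherwise. The definition of $H$ gives $H(\theta)-H(0)\le\sin\theta$ for $0\le\theta<30\dg$. So by~\eqref{H120}, for these $\theta$,
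\begin{equation}\label{var}
H(120\dg\pm\theta)\le h-(\tfrac12+\lambda)C(\theta)+\big(\lambda^2\mp\tfrac{\sqrt3}2\big)\sin\theta .
\end{equation}
Since $\nu\beta\le\lambda$, our estimate exceeds its value at $\delta=0$ by at most
\[
c_1\Big(\big(\tfrac12-\tfrac\lambda2-\lambda^2\big)C(\delta)+(b+\lambda^3)|\sin\delta|\Big)\le c\,\Phi(\delta).
\]
It remains to choose $\varepsilon$ so that the value at $\delta=0$ is nonpositive.

Put $V=\lambda(\gamma+H(150\dg))$, $U=V+\lambda h=0.159\ldots$ and $t=\nu/\lambda$. The equation for $\lambda_*$ says that $U+V=\sqrt3-\frac32$. For $\varepsilon=30\dg$ the value in question is
\[
c_1\Big(\tfrac{1-\sqrt3}2+t\beta U\Big)+c_2\Big(1-\tfrac{\sqrt3}2+t\beta V\Big).
\]
If $c_1\ge c_2$, this is at most $c_2(t\beta-1)(U+V)\le0$. Otherwise scale so that $c_1=\beta$ and $c_2=1$. The value is then at most $(\beta-1)(U\beta-1+\frac{\sqrt3}2)$, which is nonpositive for $\beta\ge0.9$. In both cases the value is negative when $t<1$.

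For $c_1=\beta<0.9$ we use $\varepsilon<30\dg$. By~\eqref{Phi} and~\eqref{var} the value is at most
\[
0.228\beta^2+P\,C(\varepsilon)-Q\sin\varepsilon,\qquad P=1+0.556\beta-0.084\beta^2,\quad Q=0.734\beta+0.112\beta^2 .
\]
Take $\tan\varepsilon=Q/P<0.53$. The result is $0.228\beta^2+P-\sqrt{P^2+Q^2}$. It is negative, since
\[
P^2+Q^2-(P+0.228\beta^2)^2=\beta^2(0.082756-0.08912\beta-0.001136\beta^2)>0 .
\]
This proves~\eqref{Phi}. If $\nu<\lambda_*$ and $\delta=0$, our bounds for non-split networks are negative and do not depend on the depth. Lemma~\ref{limit} completes the proof.\qed

\section{Proof of Theorem~\ref{thr}}

If all ratios lie in $[\mu,\lambda]$, then $\beta_k\ge\mu/\lambda$. Theorem~\ref{main} with $\nu=\lambda^2/\mu$ gives the upper bound and the uniqueness claim in (i).

\subsection{Competitors}\label{comp}

In this subsection $\lambda\le2/15$ and clusters are infinite. A \textit{competitor} for $K$ is a continuum consisting of $A(K)$ and countably many segments. Its length is the sum of their lengths, and its gain is defined as before.

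Call a cluster of size $1$ \textit{bad} if it has a competitor with positive gain for the force $[180\dg]$, applied within distance $2$ of the root. A bad cluster produces a tree which is not a Steiner tree. Take $\ell_1=1$ and $\ell_2=\ell_3=\lambda$, and attach at $y_2,y_3$ two mirror copies of the cluster, scaled by $\lambda^2$. Let $x,\bar x$ be the loaded points. As $|x-y_2|\le2\lambda^2$, the rays from $x,\bar x$ in the directions $-u_2,-u_3$ meet at a point $z$ of the ray $y_0y_1$. The segments $y_0z$, $zx$, $z\bar x$ have total length $\ell_1+\ell_2+\ell_3+2u_2\cdot(x-y_2)$. Together with the two competitors they form a connection which is shorter than $\Sigma$ by $2\lambda^2$ times the gain.

The next lemma is Melzak's construction for a self-similar cluster. Its proof is in the Appendix.

\begin{lemma}\label{rot}
Let a cluster have equal top edges, constant ratio at most $2/15$, root $v$, axis $u$ and length $L$. Put $Z=v+Lu$. Let a unit vector $p$ make an angle $\delta$ with $-u$, where $|\delta|\le20\dg$, and let $x$ be the point of the line $Z+\mathbb Rp$ nearest to $v$. Then there is a competitor which contains $x$ and has length $p\cdot(x-Z)$. Its gain for the force $p$ at $x$ is $L+p\cdot(Z-v)=L\,C(\delta)$.
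\end{lemma}

Let $K^\lambda$ be the cluster with $c_1=c_2=1$ and constant ratio $\lambda$. Its leaf set $A$ is the attractor of $F_\pm(z)=\omega^{\pm1}(1+\lambda z)$. The branch with successive directions $60\dg,0,-60\dg,-120\dg,-60\dg,-120\dg,\dots$ ends at a leaf $\xi$ with $\operatorname{Im}\xi=g/2$. Let $I$ be the segment from $\xi$ to $\bar\xi$. Let $J$ be the union of $A$ and of the segments $F(I)$ over all compositions $F$ of $F_\pm$, including the identity.

The set $J$ is compact. It is connected, because for every $F$ a connected subset meets both $FF_+(A)$ and $FF_-(A)$. Indeed, a locally constant function on $J$ is constant on all sufficiently small pieces $F(A)$, and then on $A$ by upward induction. The length of $J$ is $gM=L(K^\lambda)-\gamma$.

We modify $J$ to carry a force. The map $\Psi_+=F_+F_-F_-$ is $z\mapsto\omega+\lambda+(\lambda^2+\lambda^3z)\bar\omega$, and $\Psi_-=F_-F_+F_+$ is its mirror image. Their attractor is a subset of $A$. It is the leaf set of a cluster with root $1+\lambda$, axis $-1$, ratio $\lambda^3$ and top edges of length $1-\lambda^2-\lambda^3-\lambda^4$. For this cluster the point $Z$ of Lemma~\ref{rot} is $-2a$.

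Remove from $J$ the segments $\Psi(I)$ for all compositions $\Psi$ of $\Psi_\pm$, including the identity. Their total length is $g/(1-2\lambda^3)$. Add the competitor of Lemma~\ref{rot} for this cluster and $p=[\delta]$, where $|\delta|\le20\dg$. The result is connected by the same argument. Its gain is
\[
\gamma+\frac g{1-2\lambda^3}-2a\cos\delta=\gamma+T(\delta).
\]

The same modification, made inside $F_+F_+(J)$ instead, accommodates the force $[120\dg+\delta]$. It increases the gain by
\[
h(\delta):=\cos(60\dg+\delta)+\lambda\cos\delta+\lambda^2T(\delta),\qquad h(0)=h.
\]
We can independently make the mirror modification inside $F_-F_-(J)$. This gives a competitor for the load $(120\dg-\delta,-120\dg-\varepsilon)$ with gain $\gamma+h(-\delta)+h(\varepsilon)$. When it is used for a child $K_1$ of size $\lambda c_1$, the first line of~\eqref{thru} becomes $c_1B(\delta,\varepsilon)$, where
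\begin{align}
B(\delta,\varepsilon)&=1+\cos(120\dg-\delta)+\cos(120\dg+\varepsilon)+\lambda\big(\gamma+h(-\delta)+h(\varepsilon)\big)\notag\\
&=W+a\big(C(\delta)+C(\varepsilon)\big)+b(\sin\delta-\sin\varepsilon).\label{B}
\end{align}

In all these competitors for $K^\lambda$, including the one of Lemma~\ref{rot}, the loaded points are within distance $2$ of the root. Moreover, each force $p$ has a fixed point $Z$ such that $p$ is applied on the line $Z+\mathbb Rp$ and enters the gain only through the term $p\cdot Z$.

This allows us to \textit{glue} competitors for two children. Let them carry the forces $w=[-60\dg-\varepsilon]$ and $-w$, with fixed points $Z_1,Z_2$ and loaded points $x_1,x_2$. Substitute their gains into~\eqref{thru}. The result is smallest when $w$ is the direction of $Z_2-Z_1$. Suppose that this happens for some $\varepsilon\in[0,20\dg]$. Then $x_1,x_2$ lie on the line $Z_1Z_2$, and $w\cdot(x_2-x_1)\ge(\frac12-2\lambda)(c_1+c_2)>0$. So the segment $x_1x_2$ has length $w\cdot(x_2-x_1)$, and adding it gives a competitor whose gain equals that minimum.

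\paragraph{Sharpness in Theorem~\ref{main}.} Modify $J$ inside $F_+F_+F_+(J)$ with $\delta=0$. For the force $[180\dg]$ the gain is $\gamma-\frac12+\lambda h$. Hence $K^\lambda$ is bad for $\lambda_*<\lambda\le2/15$. For $\lambda=\lambda_*$ the gain is zero, and we obtain a second Steiner tree.

\paragraph{The equality $\mu_*(\lambda_*)=\lambda_*$.} The last competitor consists of $I$ and two continua containing $F_\pm(A)$. Assign half of $I$ to each side. The lower side contributes $M-\lambda gM-g/2=\gamma/2$ to the gain, so for $\lambda=\lambda_*$ the upper side contributes $-\gamma/2$. Shrink the upper half of the cluster and its continuum towards the root by a factor $\rho<1$. Replace $I$ by the segment from $\rho\xi$ to $\bar\xi$, of length $(1+\rho)g/2+O((1-\rho)^2)$. The gain becomes $(1-\rho)\gamma/2-O((1-\rho)^2)$, which is positive for $\rho$ close to $1$. The corresponding tree has only the ratios $\lambda_*$ and $\rho\lambda_*$.

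\paragraph{The lower bound in (i).} Let $c_1=\rho=(8-8/\sqrt3)\lambda$ and $c_2=1$, and let all ratios in the cluster be $\lambda$. Glue the two-force competitor for $K_1$ to the competitor of Lemma~\ref{rot} for $K_2$. The gain is
\[
\min_\varepsilon\big(\rho B(0,\varepsilon)+MC(\varepsilon)\big)=\rho W-\psi(M+a\rho,b\rho).
\]
The minimizing angle is admissible, since $0<\tan\varepsilon\le b\rho/M<0.33$. We have $\psi(x,y)\le y^2/(2x)$ and $b^2/M\le\frac34$, so the gain is at least $\rho(W-\frac38\rho)$. This is positive because $W>(3-\sqrt3)\lambda=\frac38\rho$. By continuity the cluster stays bad for slightly larger $\rho$. Hence $\mu_*(\lambda)>(8-8/\sqrt3)\lambda^2$.

\subsection{The exact threshold}

Let $\lambda\le1/100$ and $d=W/b$. Then $1.44\lambda\le d\le1.5\lambda$, $M<1.021$ and $a/b<0.58$. Small angles are now measured in radians. By~\eqref{B},
\begin{equation}\label{rule}
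B(\pm xd,yd)\le0\quad\text{if}\quad0\le x\le y\le8\ \text{ and }\ 0.99(y-x)\ge1+0.00435(x^2+y^2).
\end{equation}
The minimum of $xC(\theta)-y\sin\theta$ over $\theta$ is $-\psi(x,y)$. Hence
\begin{equation}\label{Gam}
\Gamma(\rho,\sigma)=\min_{\delta,\varepsilon}\big(\rho B(0,\delta)+C(\delta)+\lambda\sigma B(\delta,\varepsilon)+\lambda MC(\varepsilon)\big),
\end{equation}
and the minimum is attained at
\begin{equation}\label{ang}
\tan\delta=\frac{b(\rho-\lambda\sigma)}{1+a\rho+a\lambda\sigma},\qquad\tan\varepsilon=\frac{b\sigma}{M+a\sigma}.
\end{equation}
In particular $\Gamma$ is concave, and so is $\bar\Gamma(\rho)=\max_{0\le\sigma\le1}\Gamma(\rho,\sigma)$.

\paragraph{Locating the root.} We have $\bar\Gamma(0)\ge0$, and $\Gamma(\rho,0)=2d^2-\psi(1+a\rho,2d)>0$ for $b\rho=2d$. For an upper bound, put $\delta=2d$ and $\varepsilon=3.1d$ in~\eqref{Gam}. By~\eqref{rule} this gives
\[
\bar\Gamma(\rho)\le-b\rho d(1-1.2d)+(2+5\lambda)d^2 .
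\]
So $\bar\Gamma$ has exactly one positive root $\rho_*$, and
\[
2d<b\rho_*\le\frac{2+5\lambda}{1-1.2d}\,d<2.1d.
\]
It follows that $\rho_*/\lambda\to\frac83(3-\sqrt3)=8-8/\sqrt3$ as $\lambda\to0$. Thus the limit in (i) will follow from (ii).

Fix $\rho=\rho_*$. We have $\partial_\sigma\Gamma=\lambda B(\delta,\varepsilon)$, with the angles given by~\eqref{ang}. For $0\le b\sigma\le4d$ these formulas give $1.92d\le\delta\le2.1d$. The derivative is positive at $\sigma=0$. It is negative at $b\sigma=4d$: there $\varepsilon>3.2d$, while $B(\delta,3.2d)\le0$ by~\eqref{rule} and $B$ decreases in $\varepsilon$ on $[0,30\dg]$. Hence the maximum is attained at some $\sigma_*\in(0,4d/b)$.

Let $\delta_1,\delta_2$ be the corresponding angles~\eqref{ang}. Then $B(\delta_1,\delta_2)=0$, which gives $\sin\delta_2\ge\sin\delta_1+d$. Therefore
\begin{equation}\label{loc}
1.92d\le\delta_1\le2.1d,\qquad\delta_1+d\le\delta_2\le3.2d .
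\end{equation}
Since $b\sigma_*\ge\delta_2$, we have $\rho_*<\sigma_*<1$. Put $E_2=MC(\delta_2)$ and $E_1=C(\delta_1)+\lambda E_2$. The equation $\Gamma(\rho_*,\sigma_*)=0$ becomes
\begin{equation}\label{crit}
B(0,\delta_1)=-E_1/\rho_* .
\end{equation}

\paragraph{Below the threshold.} Take $\rho$ slightly less than $\rho_*$. Consider the cluster with top edges $\rho$ and $1$, in which the edge of length $1$ has an upper child of length $\lambda\sigma_*$, and all other ratios equal $\lambda$. At the end of the unit edge, glue the two-force competitor to the competitor of Lemma~\ref{rot}. Then glue the two-force competitor for $K_1$ to the result.

The gluing angles are given by~\eqref{ang}, so they are admissible. By~\eqref{Gam} the gain is $\Gamma(\rho,\sigma_*)$. It is positive, because $\partial_\rho\Gamma(\rho_*,\sigma_*)=B(0,\delta_1)<0$. We obtain a tree with ratios in $[\lambda\rho,\lambda]$ which is not a Steiner tree. Hence $\mu_*(\lambda)\ge\lambda\rho_*$.

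\paragraph{At and above the threshold.} Put $\delta_3=\delta_2+1.14d$, $\delta_4=6d$, $\delta_5=8d$, and
\[
E_5=C(\delta_5)+4\lambda,\qquad E_j=M\big(C(\delta_j)+\lambda E_{j+1}\big)\quad(j=4,3).
\]
For $1\le j\le4$ we claim that
\begin{equation}\label{chain}
B(\pm\delta_j,\delta_{j+1})\le0,\qquad C(\delta_j)+\lambda\max\{2E_j,E_{j+1}\}\le E_j .
\end{equation}
The first inequality follows from $B(\delta_1,\delta_2)=0$ for $j=1$, and from~\eqref{rule} and~\eqref{loc} for $j>1$. The second is clear for $j=3,4$.

For $j=1$ the second inequality amounts to $2C(\delta_1)\le C(\delta_2)$. This holds since $C(\delta_2)\ge0.499\,\delta_2^2$ and $\delta_2\ge1.47\delta_1$. For $j=2$ it amounts to $C(\delta_3)+\lambda E_4\le2C(\delta_2)$. Here $C(\delta_3)\le(1+1.14/2.92)^2C(\delta_2)\le1.94\,C(\delta_2)$. Also $\lambda E_5\le2.25d^2$, so $\lambda E_4\le0.21d^2\le0.05\,C(\delta_2)$. This proves~\eqref{chain}.

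Let all ratios of $\Sigma$ lie in $[\mu,\lambda]$, where $\mu\ge\lambda\rho_*$. We show by induction on the depth that every finite cluster $K$ hanging from an edge of length $\ell$ satisfies
\begin{equation}\label{E}
\ell\,C(\delta_j)+G_K(180\dg\pm\delta_j)\le\ell E_j\qquad(1\le j\le5).
\end{equation}
This is clear for a single vertex. For $j=5$, moving the force to a leaf gives $G_K\le(2M+r)\lambda\ell\le4\lambda\ell$.

For $j\le4$ we use Lemma~\ref{alt}. Note that $H=T$ on $[-8d,8d]$, because there $T>0.73$ and $\cos(60\dg-|\theta|)+\lambda R<0.63$. So for angles in this range, Lemma~\ref{core} and~\eqref{H120} bound the first line of~\eqref{thru} by $c_1B(\delta,\varepsilon)$. Take $\varepsilon=\delta_{j+1}$. By induction and~\eqref{chain}, the three alternatives give gains at most $0$, $2\lambda\ell E_j$ and $\lambda\ell E_{j+1}$, respectively. Now~\eqref{chain} yields~\eqref{E}.

Finally, apply Lemma~\ref{alt} with $\delta=0$ and $\varepsilon=\delta_1$. By~\eqref{E} and~\eqref{crit}, the gain in alternative (iii) is at most
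\[
c_1B(0,\delta_1)+c_2E_1=E_1(c_2-c_1/\rho_*).
\]
Since $c_1/c_2\ge\mu/\lambda$, this is nonpositive, and it is negative when $\mu>\lambda\rho_*$. Using induction for alternative (ii), we get $G_K(180\dg)\le0$ for all finite clusters. Lemma~\ref{limit} gives minimality for $\mu\ge\lambda\rho_*$ and uniqueness for $\mu>\lambda\rho_*$. This completes the proof of Theorem~\ref{thr}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{rot}]
Normalize so that $v=0$, $u=1$ and the top edges have length $1$. Let $\tau\le2/15$ be the ratio. Then $L=2/(1-2\tau)$, and the leaves form the attractor of $\phi_\pm(z)=\omega^{\pm1}(1+\tau z)$. For $p=-[\delta]$ we have $x=-iL\sin\delta\,[\delta]$. Using $1+\tau L=L/2$, we compute
\[
\phi_\pm(x)-x=\Big(\cos\delta\pm\tfrac{\sqrt3}2L\sin\delta\Big)\,\omega^{\pm1}[\delta].
\]
Both scalar factors are positive, since $\tan20\dg<(1-2\tau)/\sqrt3$. Take the two segments from $x$ to $\phi_\pm(x)$, their images under all compositions of $\phi_\pm$, and the attractor. They form a continuum of length $2\cos\delta/(1-2\tau)=L\cos\delta=p\cdot(x-Z)$.
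\end{proof}

\end{document}
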